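\documentclass[10pt,reqno]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[unicode=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Solution groups and twisted products via Pexider's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simplicial set with a $2$-cocycle modulo $d$ determines both a linear constraint system and a twisted product. Chung, Okay and Sikora proved that, in the connected case, the solution group of the former is the commutative fundamental group of the latter, and that this group depends only on the class of the cocycle. We give a short proof. The relations lying over a triangle form an instance of Pexider's functional equation, and solving this equation turns one presentation into the other. We also give a short proof of the accompanying reduction of linear systems to those coming from simplicial sets.
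\end{abstract}

\tableofcontents

\section{Introduction}

Linear equations $Ax=b$ over $\ZZ_d$ can have operator solutions even when they are inconsistent in the usual sense. Such solutions are governed by the solution group $\Gamma(A,b)$ \cite{CLS}, and they have been studied topologically using chain complexes \cite{ORBR} and cell complexes \cite{OR}. Chung, Okay and Sikora \cite{COS} work with simplicial sets. To a simplicial set $X$ and a normalized $2$-cocycle $\gamma$ they attach a linear system $(A_X,b_\gamma)$, with a variable for each edge and an equation for each triangle. Their main theorem recovers its solution group from the twisted product $X_\gamma=N\ZZ_d\times_\gamma X$.

\begin{mainthm}[{\cite[Section 3.2]{COS}}]
If $X$ is connected, then there is an isomorphism
$$
\pi_1(\ZZ_d,X_\gamma)\xrightarrow{\cong}\Gamma(A_X,b_\gamma),\qquad e_{k,w}\mapsto J^ke_w.
$$
Cohomologous cocycles have isomorphic solution groups.
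\end{mainthm}

Here $\pi_1(\ZZ_d,\cdot)$ is the commutative fundamental group, recalled in Section \ref{sec:comm}. The only earlier proof we know is the original one. It computes the relations over degenerate triangles using the normalization of $\gamma$, and derives a conjugation lemma and a centrality lemma for the loops in the fibers. It then defines homomorphisms in both directions and checks seven families of relators. The second assertion is deduced from the classification of principal $N\ZZ_d$-bundles, a theory treated further in \cite{OS}.

Our proof rests on one observation. Over any triangle of $X$, the product relations of $\pi_1(\ZZ_d,X_\gamma)$ have the form
$$
f(k)\,g(l)=h(k+l).
$$
This is Pexider's equation, whose solutions are classically known to be translates of a single homomorphism \cite{Pex,Acz}. Indeed, increasing $k$ by one has the same effect as increasing $l$ by one, so $f,g,h$ are geometric progressions with a common ratio. That ratio is the central element $J$. Consequently:
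\begin{itemize}
\item One identity, Equation (\ref{eq:ratio}), replaces the degenerate relations and both lemmas. Normalization plays no role.
\item One substitution carries the presentation of $\pi_1(\ZZ_d,X_\gamma)$ to that of $\Gamma(A_X,b_\gamma)$, so there is no inverse map to verify.
\item No bundle theory is needed. The second assertion follows by rescaling generators, the standard device for central extensions that also appears in \cite{ORBR}.
\end{itemize}
The theorem is applied to other linear systems through a reduction, also due to \cite{COS} (Proposition \ref{pro:reduction}). Its original proof uses inductions over a partial order and a division into eight cases. In Appendix \ref{sec:app} we obtain it from two changes of generators.

Apart from the definitions, we use only the simplicial identities and Tietze transformations: the group given by a presentation is unchanged on adding or removing relations that follow from the others, or generators together with relations expressing them in the remaining ones.

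\section{Linear systems}

Fix an integer $d>1$. A linear system $(A,b)$ on a set $V$ of variables consists of finitely supported rows $A_i:V\to\ZZ_d$ and constants $b_i\in\ZZ_d$. There may be infinitely many rows and variables.

\begin{defn}\label{def:sol}
The \emph{solution group} $\Gamma(A,b)$ has generators $J$ and $e_v$, $v\in V$. The relations say that $J$ is central, that $J^d=e_v^d=1$, and that for each $i$ the $e_v$ with $A_i(v)\neq0$ commute with one another and satisfy $\prod_v e_v^{A_i(v)}=J^{b_i}$.
\end{defn}

\subsection{Linear systems from simplicial sets}

Let $X$ be a simplicial set. We call the elements of $X_1$ \emph{edges} and those of $X_2$ \emph{triangles}, including the degenerate ones. We say that $X$ is \emph{connected} if it is non-empty and any two vertices are joined by a path of edges, regardless of orientation. The faces of a triangle $\sigma$ will always be written
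$$
x=d_2\sigma,\qquad y=d_0\sigma,\qquad z=d_1\sigma.
$$
The coboundary of $u:X_1\to\ZZ_d$ is $\delta u(\sigma)=u(x)+u(y)-u(z)$.

\begin{defn}
For $\gamma:X_2\to\ZZ_d$, the linear system $(A_X,b_\gamma)$ has the edges of $X$ as variables and one equation $x+y-z=-\gamma(\sigma)$ for each triangle $\sigma$.
\end{defn}

Thus $\Gamma(A_X,b_\gamma)$ is generated by $J$ and $e_w$, $w\in X_1$, with the following relations for all edges $w$ and triangles $\sigma$:
\begin{enumerate}
\item[(S0)] $J$ is central and $J^d=1$,
\item[(S1)] $e_w^d=1$,
\item[(S2)] $e_x,\ e_y,\ e_z$ commute with one another,
\item[(S3)] $e_xe_y=J^{-\gamma(\sigma)}e_z$.
\end{enumerate}
This agrees with Definition \ref{def:sol} even when two faces of $\sigma$ coincide and cancel from the equation. In that case the equation makes the generator of the third face a power of $J$, so (S2) is automatic.

\subsection{Simplicial realizations}\label{sec:real}

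This subsection is not needed for Theorem \ref{thm:main}. Recall that the nerve $NM$ of an abelian group $M$ has $n$-simplices $M^n$, and that its triangle $(s,t)$ has faces $x=s$, $y=t$, $z=s+t$.

Given $(A,b)$, let $\Sigma$ be the simplicial complex generated by the vertices $v\in V$ and the supports of the rows. For $\tau\in\Sigma$ let $\ZZ_d^\tau$ be the group of functions $V\to\ZZ_d$ supported in $\tau$. Inside the nerve of $\ZZ_d^V$ consider
$$
W=\bigcup_i N\langle A_i\rangle\ \subset\ N(\ZZ_d,\Sigma)=\bigcup_{\tau\in\Sigma}N\ZZ_d^\tau,
$$
and put $\bar N(\ZZ_d,\Sigma)=N(\ZZ_d,\Sigma)/W$. Assume that $\beta(kA_i)=kb_i$ is a well-defined function on $W_1$. This holds in the setting of \cite{COS}, where $W$ is a wedge of copies of $N\ZZ_d$ indexed by the rows. Extend $\beta$ by zero to the other edges. Then $\delta\beta$ vanishes on $W_2$ and on degenerate triangles, so it descends to a normalized cocycle on $\bar N(\ZZ_d,\Sigma)$. Let $\gamma_b$ be its class.

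\begin{pro}[{\cite[Section 2.3]{COS}}]\label{pro:reduction}
If $X=\bar N(\ZZ_d,\Sigma)$ and $[\gamma]=\gamma_b$, then $\Gamma(A,b)\cong\Gamma(A_X,b_\gamma)$ by an isomorphism fixing $J$.
\end{pro}
\begin{proof}
See Appendix \ref{sec:app}.
\end{proof}

\section{Twisted products}

Let $\gamma:X_2\to\ZZ_d$ be a cocycle that is normalized, that is, zero on degenerate triangles. The \emph{twisted product} $X_\gamma$ has $n$-simplices $\ZZ_d^n\times X_n$, and its structure maps differ from those of $N\ZZ_d\times X$ only in $d_0$; see \cite{May,COS,OS}. The only part of its definition that enters the theorem is the list of faces of a triangle:
\begin{equation}\label{eq:faces}
d_2(k,m;\sigma)=(k,x),\qquad d_0(k,m;\sigma)=(m+\gamma(\sigma),y),\qquad d_1(k,m;\sigma)=(k+m,z).
\end{equation}

\subsection{Commutative fundamental group}\label{sec:comm}

We follow the definition in \cite[Section 3.1]{COS}.

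\begin{defn}
The \emph{commutative fundamental group} $\pi_1(\ZZ_d,Y)$ of a simplicial set $Y$ has a generator $e_w$ with $e_w^d=1$ for each edge $w$. Each triangle of $Y$ imposes the relations that $e_x,e_y,e_z$ commute with one another and $e_xe_y=e_z$.
\end{defn}

Put $l=m+\gamma(\sigma)$ in Equation (\ref{eq:faces}). Then $\pi_1(\ZZ_d,X_\gamma)$ is generated by $e_{k,w}$, $(k,w)\in\ZZ_d\times X_1$, with the following relations for all $k,l\in\ZZ_d$, $w\in X_1$ and $\sigma\in X_2$:
\begin{enumerate}
\item[(P1)] $e_{k,w}^d=1$,
\item[(P2)] $e_{k,x},\ e_{l,y},\ e_{k+l-\gamma(\sigma),z}$ commute with one another,
\item[(P3)] $e_{k,x}\,e_{l,y}=e_{k+l-\gamma(\sigma),z}$.
\end{enumerate}

\subsection{Fundamental group of twisted products}

\begin{lem}\label{lem:ratio}
For each triangle $\sigma$ of $X$ there is an element $J_\sigma\in\pi_1(\ZZ_d,X_\gamma)$ such that
$$
e_{k+1,w}=J_\sigma\, e_{k,w}=e_{k,w}\,J_\sigma
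$$
for every face $w$ of $\sigma$ and every $k\in\ZZ_d$.
\end{lem}
\begin{proof}
With $n=k+l-\gamma(\sigma)$ we have $e_{k,x}e_{l,y}=e_{n,z}=e_{l,y}e_{k,x}$. Increasing $k$ by one in the first equality, and $l$ by one in the second, gives
\begin{equation}\label{eq:ratio}
e_{k+1,x}\,e_{k,x}^{-1}=e_{n+1,z}\,e_{n,z}^{-1}=e_{l+1,y}\,e_{l,y}^{-1}.
\end{equation}
The left side is independent of $l$ and the right side of $k$, so all these ratios are a single element $J_\sigma$. By (P2) the right side commutes with every $e_{k,x}$ and the left side with every $e_{l,y}$. Hence $J_\sigma$ commutes with both, and with their products $e_{n,z}$.
\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a connected simplicial set.
\begin{enumerate}
\item[(1)] There is an isomorphism $\pi_1(\ZZ_d,X_\gamma)\to\Gamma(A_X,b_\gamma)$ sending $e_{k,w}$ to $J^ke_w$.
\item[(2)] If $[\gamma]=[\gamma']$, then $\Gamma(A_X,b_\gamma)\cong\Gamma(A_X,b_{\gamma'})$ by an isomorphism fixing $J$.
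\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma \ref{lem:ratio} the ratio $e_{1,w}e_{0,w}^{-1}$ is the same for the three faces $w$ of a triangle. Every edge $w$ shares a triangle, $s_0w$ or $s_1w$, with the degenerate edge at each of its endpoints. As $X$ is connected, all edges have the same ratio $J$. Writing $e_w=e_{0,w}$, the lemma now says that $J$ is central and
\begin{equation}\label{eq:sub}
e_{k,w}=J^ke_w.
\end{equation}
Taking $k=d$ gives $J^d=1$.

We may therefore add the generator $J$ and the relations (S0) and (\ref{eq:sub}) to the presentation (P1)--(P3), and use (\ref{eq:sub}) to eliminate the $e_{k,w}$ with $k\ne0$. In the presence of (S0), this turns (P1) into (S1) and (P2) into (S2). It turns (P3) into $J^{k+l}e_xe_y=J^{k+l-\gamma(\sigma)}e_z$, which is (S3).

(2) Write $\gamma'=\gamma+\delta u$. The change of generators $e_w=J^{u(w)}e'_w$ preserves (S0)--(S2) and turns (S3) into $e'_xe'_y=J^{-\gamma'(\sigma)}e'_z$.
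\end{proof}

\begin{rem}
The comparison of presentations in (1) is valid for an arbitrary function $\gamma$ on triangles. Degeneracies were used only to see that every edge lies in a triangle and that any two edges are linked by a chain of triangles, consecutive ones sharing a face. The proof therefore applies equally to a connected triangulated surface with no degenerate simplices adjoined, such as the six-triangle torus of the $K_{3,3}$ linear system.
\end{rem}

\appendix

\section{Proof of Proposition \ref{pro:reduction}}\label{sec:app}

Write $Y=N(\ZZ_d,\Sigma)$, so that $X=Y/W$ has a single vertex. By Theorem \ref{thm:main}(2) we may take $\gamma$ to be the cocycle induced by $\delta\beta$. Let $H$ be the group generated by $J$ and $f_s$, $s\in Y_1$, subject to (S0) and
$$
f_sf_t=f_{s+t}\quad\text{for }(s,t)\in Y_2,\qquad\qquad f_s=J^{\beta(s)}\quad\text{for }s\in W_1.
$$
The first family says exactly that $s\mapsto f_s$ is a homomorphism on each $\ZZ_d^\tau$, $\tau\in\Sigma$. We identify $H$ with both solution groups.

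A homomorphism out of $\ZZ_d^\tau$ has the form $f_s=\prod_v e_v^{s(v)}$, where the images $e_v$ of the standard basis vectors are constrained only to commute and to satisfy $e_v^d=1$. (The same vertex generators are used in \cite[Section 3.1]{COS}.) Eliminating the $f_s$ in favor of the $e_v$ thus turns the first family into the torsion and commutativity relations of Definition \ref{def:sol}. The second family becomes the product relations and their powers. Hence $H\cong\Gamma(A,b)$.

Alternatively, put $e_s=J^{-\beta(s)}f_s$. The two families become
$$
e_se_t=J^{-\delta\beta(s,t)}e_{s+t}\quad\text{for }(s,t)\in Y_2,\qquad\qquad e_s=1\quad\text{for }s\in W_1.
$$
Together these are the relations (S3) for $X$: the edges of $W$ collapse to one edge $\ast$ of $X$, and the triangles of $W$ collapse to one triangle, whose relation $e_\ast e_\ast=e_\ast$ says $e_\ast=1$. Finally, (S1) and (S2) already hold in $H$, by (S0) and because $f$ is a homomorphism on each $\ZZ_d^\tau$. Hence $H\cong\Gamma(A_X,b_\gamma)$. Both identifications fix $J$. \qed

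\end{document}
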